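\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem*{Convention}{Convention}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Or}{\operatorname{O}}

\title{The thirteen automorphism groups of unnodal Enriques surfaces}
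\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, in every characteristic and up to conjugacy, the subgroups of the Weyl group of $E_{10}$ which are automorphism groups of unnodal Enriques surfaces. There are thirteen. Three occur in each characteristic other than $2$, twelve occur on supersingular Enriques surfaces in characteristic $2$, and only the $2$-congruence subgroup occurs on classical and ordinary ones. This sharpens a theorem of G. Martin and removes its hypothesis in characteristic $2$.
\end{abstract}
\maketitle

\begin{Convention}
The ground field $k$ is algebraically closed. In characteristic $2$, an Enriques surface may be ordinary, classical or supersingular.
\end{Convention}

Let $X$ be an \emph{unnodal} Enriques surface, meaning one without $(-2)$-curves. Let $W$ be the Weyl group of $\Num(X)\cong E_{10}$, and let $V=E_{10}/2E_{10}$, with the quadratic form $q(x)=x^2/2$. The kernel $W(2)$ of the surjection $W\to\Or(V)\cong\Or^+(10,\FF_2)$ satisfies $W(2)\subseteq\Aut(X)\subseteq W$ (see \cite{Cob}, \cite{All}, \cite{DM}). To know $\Aut(X)$ is therefore to know the group of \emph{extra automorphisms}
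$$G=\overline{\Aut}(X)=\Aut(X)/W(2)\subseteq \Or(V).$$
W. Barth and C. Peters \cite{BP}, and independently V. V. Nikulin, showed that $G$ is trivial for very general complex $X$. G. Martin \cite[Theorems A and B]{Mar} proved that $|G|$ divides $4$ if $\Char(k)\neq2$, with $G=1$ generically, and that $G=1$ for ordinary $X$ in characteristic $2$. We determine all possibilities.

\begin{TheoremA}
Let $X$ be an unnodal Enriques surface.
\begin{enumerate}[(i)]
\item If $\Char(k)\ne2$, then $G$ is cyclic of order $1$, $2$ or $4$, and it acts faithfully on $H^0(X,\omega_X^{\otimes2})$.
\item If $\Char(k)=2$ and $X$ is ordinary or classical, then $G=1$.
\item If $\Char(k)=2$ and $X$ is supersingular, then $G$ is isomorphic to $(\ZZ/2)^r$ with $0\le r\le5$, to $\ZZ/3$, or to $\FF_{32}\rtimes\FF_{32}^\times$.
\end{enumerate}
Up to conjugacy in $W$, exactly thirteen groups $\Aut(X)$ occur. They are distributed as follows, where $2^r$ stands for $(\ZZ/2)^r$:
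$$
\begin{array}{|l||c|c|c|c|c|c|c|c|c|}\hline
G&1&\ZZ/2&\ZZ/3&\ZZ/4&2^2&2^3&2^4&2^5&\FF_{32}\rtimes\FF_{32}^\times\\ \hline
\text{classes}&1&1&1&1&3&3&1&1&1\\ \hline
\end{array}
$$
Each of the three classes in \textup{(i)} and of the twelve classes in \textup{(iii)} occurs over every $k$ of the stated characteristic.
\end{TheoremA}

\begin{TheoremB}
Let $\Char(k)=2$. The unnodal supersingular Enriques surfaces form an irreducible family, whose general member has $G=1$. Those with $|G|=16$, respectively $|G|\geq32$, are exactly the surfaces with affine equation
\begin{align}
w^2+u^2w&=t^3u^4+(t^2+t+\theta)u^2+t+v,\quad\text{respectively}\label{e16}\\
w^2+u^2w&=t^3u^4+(t^2+\theta)u^2+v\label{e32}
\end{align}
in the coordinates $t,v,w$, where $u^2=t+v^2$ and $\theta\in k$.
\end{TheoremB}

\begin{Remark}
The bound on $|G|$ in (i) and the ordinary case of (ii) are Martin's theorem, which we use. His paper excludes classical and supersingular surfaces and leaves open whether $(\ZZ/2)^2$ occurs. Using examples of H. Ohashi, it realizes $\ZZ/2$ and $\ZZ/4$ outside an unspecified finite set of characteristics.
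\end{Remark}

\begin{Remark}
A Coxeter element of $W$ has order $31$ on $V$. By Sylow's theorem, a surface with $31\mid |G|$ thus has an automorphism whose dynamical degree is Lehmer's number. G. Martin, G. Mezzedimi and D. C. Veniani \cite{MMV} proved that there is exactly one Enriques surface with such an automorphism, and they also study its automorphism group. Our proofs are independent of their work.
\end{Remark}

Section \ref{s1} shows that all extra involutions are conjugate and preserve a double plane model. Sections \ref{s2} and \ref{s3} deduce (i) and (ii). For supersingular surfaces, Section \ref{s4} introduces a linear map $\psi\colon V\to k$, and Section \ref{s5} computes $G$ from the image of $\psi$ in the one case where $G$ can be large. Section \ref{s6} constructs the remaining examples and completes the proofs.

\section{Preliminaries on unnodal Enriques surfaces}\label{s1}

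Unless stated otherwise, $X$ is unnodal. Its canonical double cover is $\pi\colon Y\to X$. A vector $x\in V$ is \emph{singular} if $q(x)=0$, and a \emph{Lagrangian} is a totally singular subspace of dimension $5$.

\subsection{Elliptic fibrations and extra involutions}
We use the following standard facts (see \cite{CDL}, \cite{DK}, \cite{All}).
\begin{itemize}
\item Every primitive isotropic $f$ in the boundary of the positive cone is the class of a half-fiber of an elliptic fibration with irreducible fibers. The Jacobian $J$ has fibers of the same types and is the blow-up of a del Pezzo surface of degree $1$. Restriction to the generic fiber identifies $f^\perp/f$ with the Mordell--Weil lattice $E_8\subset\Pic(J)$.
\item A \emph{$U$-pair} is a pair $(f_1,f_2)$ of such classes with $f_1.f_2=1$. It defines a bielliptic involution $\iota$, which fixes $f_1,f_2$ and is $-1$ on their orthogonal complement. These involutions generate $W(2)$. The stabilizer of $(f_1,f_2)$ in $W(2)$ is $\langle\iota\rangle$.
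\item The $W(2)$-orbits of classes $f$ and of $U$-pairs correspond to the $527$ nonzero singular vectors and the $2^8\cdot527$ hyperbolic pairs of $V$. An element of $G$ fixing such a vector or pair thus lifts to an automorphism fixing a given lift of it. We use the same letters for lifts.
\item The primes dividing $|\Or(V)|$ are $2,3,5,7,17,31$. As in \cite{Mar}, the count above shows that an element of $G$ whose order is a power of $3$, $5$ or $7$ has a lift of the same order which fixes a $U$-pair.
\end{itemize}

\begin{Lemma}\label{jac}
Let $g\in\Aut(X)$ fix $f$, and let $g_J$ be the induced automorphism of $J$. The following are equivalent: $g\in W(2)$; $g$ is trivial on $(f^\perp/f)\otimes\FF_2$; $g_J=\pm1$.
\end{Lemma}
\begin{proof}
The first condition implies the second. The second implies that $g$ is $\pm1$ on $E_8$. The automorphisms of a del Pezzo surface of degree $1$ act faithfully on its Picard group, so then $g_J=\pm1$. Finally, let $g_J=\pm1$ and choose a $U$-pair $(f,f')$. After composing with $\iota$ if necessary, $g$ is the translation by a section $P$, and it moves the degree $2$ class $f'$ on the generic fiber by $2P$. Thus $gf'\in\{f',f'+f\}$ in $V$. Only $f'$ is singular, so $g$ is trivial on $V$.
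\end{proof}

The same argument shows that a numerically trivial automorphism has $P=0$, so the inclusion $\Aut(X)\subseteq W$ holds for all types of $X$.

For an involution $g\in\Or(V)$, put $S(g)=(g-1)V=(V^g)^\perp$. We call $g$ \emph{admissible} if $\dim S(g)=4$ and $x.gx=0$ for all $x\in V$. Since $q(x+gx)=x.gx$, the latter condition says that $S(g)$ is totally singular.

\begin{Proposition}\label{inv}
Every involution $g\in G$ is admissible. It has a lift which fixes a $U$-pair and satisfies $g^2=\iota$. For $0\ne f\in S(g)$, every lift fixing $f$ satisfies $g_J^2=1$.
\end{Proposition}
\begin{proof}
Let $0\neq f\in V^g$ be singular and take a lift fixing $f$. By Lemma \ref{jac}, $g_J^2=\pm1$ and $g_J\neq\pm1$. We claim that $x.g_Jx$ is even for $x\in E_8$. If $g_J^2=-1$, it is zero. Otherwise $g_J$ is an involution acting non-trivially on the base, so the divisorial part $B$ of its fixed scheme is a sum of fibers. For a general very ample curve $C$, the non-fixed points of $C\cap g_JC$ come in pairs, and the fixed ones contribute $C.B$ to $C.g_JC$. Hence the additive functions $x.g_Jx$ and $x.B$ from $\Pic(J)$ to $\FF_2$ agree, which proves the claim.

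So the linear form $x\mapsto x.gx$ on $V$ vanishes on $f^\perp$. As $\dim V^g\geq5$, there are at least two choices for $f$, and the form is zero. Then $x.(g-1)y$ is alternating, so $\dim S(g)$ is $2$ or $4$. If $S(g)=\langle f,f'\rangle$, then $gx=x+(x.f)f'+(x.f')f$ is trivial on $f^\perp/f$, contrary to Lemma \ref{jac}. Thus $g$ is admissible.

Now $V^g/S(g)$ is a hyperbolic plane, so some lift $g$ fixes a $U$-pair. On its complement $E_8$ we have $g^2=\pm1$, and $1+g$ has rank $4$ modulo $2$. Suppose that $g^2=1$. Then both eigenlattices have rank $4$, and the fixed lattice is $M=(1+g)E_8$, with dual $\frac12M$. All norms $2x^2+2x.gx$ in $M$ are divisible by $4$. So $M(\frac12)$ is even, definite and unimodular of rank $4$, which is impossible. Hence $g^2=\iota$.

Lastly, if $g_J^2=-1$, then $f^\perp/f$ is a free $\ZZ[i]$-module, on which $g-1$ has rank $4$ modulo $2$. For $f\in S(g)$ this rank is at most $3$.
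\end{proof}

\subsection{Families and $(-2)$-curves}

\begin{Lemma}\label{family}
In a family of Enriques surfaces over an irreducible variety, the unnodal fibers form an open set. The group $G$ of the geometric generic fiber specializes into the group $G$ of every unnodal fiber, with equality for a general one.
\end{Lemma}
\begin{proof}
Openness is \cite[Proposition 5.2, Remark 5.3]{Mar}. Specialization identifies the numerical lattices and the ample cones, so automorphisms specialize by the Matsusaka--Mumford theorem. General equality holds because $W/W(2)$ is finite and the automorphisms inducing a given isometry form a scheme of finite type.
\end{proof}

The next criterion is a variant of a lemma of E. Looijenga (compare \cite{CD}).

\begin{Lemma}\label{nodal}
Let $X$ be an Enriques surface which contains a $(-2)$-curve. Assume that $Y$ is normal and that the fibration with half-fiber class $f$ has irreducible fibers. Then some $(-2)$-curve $R$ has $R.f=1$. It lifts to a section of the induced fibration of $Y$.
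\end{Lemma}
\begin{proof}
The torsor $\pi$ is trivial over any $(-2)$-curve $R$, so $R$ lifts to a curve $R'\subset Y$. Suppose that $(R+2x)^2=-2$. Then
$$\chi(\OO_Y(-R'-\pi^*x))=(2+x^2)-(1-x.R)=1 .$$
As $\omega_Y\cong\OO_Y$, Serre duality shows that one of $\pm(R'+\pi^*x)$ is effective, hence so is one of $\pm(R+2x)$. Thus every root congruent to $R$ modulo $2$ is effective up to sign.

Write $R=if+jf'+e$ in a decomposition $E_{10}=\langle f,f'\rangle\oplus E_8$, with $f'^2=0$ and $f.f'=1$. If $j$ is even, then $e$ is congruent to a root $e_0\in E_8$, and the root $if+e_0$ forces a reducible fiber. So $j$ is odd, and $R$ is congruent to the root $(-1-e^2/2)f+f'+e$. This root is effective, so it equals $C+nf$ with $n\ge0$ and $C$ irreducible. From $C^2=-2-2n$ we see that $C$ is the required curve.
\end{proof}

\subsection{Subgroups of $\Or(V)$}
For a Lagrangian $K$, let $N_K$ be the group of isometries $g$ with $(g-1)V\subseteq K$. The form $x.(g-1)y$ on $V/K=K^\vee$ identifies $N_K$ with $\bigwedge^2K$, and the admissible elements are those of rank $4$. All Lagrangians are conjugate, and the stabilizer of $K$ induces $\operatorname{GL}(K)$. By \cite{SMG}, the subspaces of $\bigwedge^2\FF_2^5$ of dimension $1$, $2$, $3$ without elements of rank $2$ form one, two, three $\operatorname{GL}_5(\FF_2)$-orbits, respectively. In particular, all admissible involutions are conjugate.

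\begin{Lemma}\label{four}
Consider subgroups $H\subset\Or(V)$ of order $4$ whose involutions are admissible, and put $\Sigma=\sum_{h\in H}h$.
\begin{enumerate}[(i)]
\item If $\Sigma=0$, then $H\subset N_K$ for some Lagrangian $K$.
\item The non-cyclic $H$ with $\Sigma\neq0$ are all conjugate.
\item The cyclic $H$ which fix no hyperbolic pair are all conjugate.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $H=\langle g\rangle$, then $\Sigma=(g-1)^3\ne0$, for otherwise $g$ would have four Jordan blocks of size $3$. If $H=\langle g,h\rangle$ is not cyclic and $\Sigma=(g-1)(h-1)=0$, then $S(g)+S(h)$ is totally singular. This proves (i).

Let $\Sigma\ne0$ and choose $e_1,e_2$ with $e_1.\Sigma e_2=1$. If $H=\langle g\rangle$, adding $(g-1)e_2$ to $e_1$ changes $e_1.ge_1=q((g-1)e_1)$ by $1$. So in both cases we may assume $e_1.he_1=0$ for all $h\in H$. Adding $\Sigma e_2$ to $e_1$ preserves this and changes $q(e_1)$ by $1$. Hence we can make $\FF_2[H]e_1$ totally singular, and likewise $\FF_2[H]e_2$, keeping $e_1.\Sigma e_2=1$. Since $\Sigma$ spans the socle of $\FF_2[H]$, these modules are free and dual to each other. The complement of their sum is a hyperbolic plane, and $H$ is determined up to conjugacy by its action there. The only non-trivial isometry of this plane swaps the two nonzero singular vectors, which an admissible involution cannot do. This gives (ii) and (iii).
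\end{proof}

\section{Characteristic different from $2$}\label{s2}

We recall the Horikawa model, which also exists for classical surfaces in characteristic $2$ (see \cite[Chapter 3]{CDL}). Given a $U$-pair, choose coordinates $s^2$ and $u^2$ on the two base curves with the double fibers at $0$ and $\infty$. Then $(s,u)\colon Y\to\PP^1\times\PP^1$ is a double cover
\begin{equation}\label{hor}
z^2+az=b,\qquad a\in\langle s^{\pm1},u^{\pm1}\rangle,\quad b\in\langle s^iu^j : |i|,|j|\le2,\ i+j\text{ even}\rangle .
\end{equation}
The group $\mu_2$ acts on $s,u,z$ by its non-trivial character. As it acts freely, the four \emph{corners} $s^{\pm2}u^{\pm2}$ occur in $b$. The covering involution induces $\iota$. In the rest of this section, $\Char(k)\ne2$ and $a=0$.

\begin{Proposition}\label{odd}
The group $G$ is cyclic of order dividing $4$, acts faithfully on $H^0(\omega_X^{\otimes2})$, and is determined up to conjugacy by its order.
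\end{Proposition}
\begin{proof}
By \cite[Theorem A]{Mar}, $|G|$ divides $4$. Lift an involution of $G$ to $g$ with $g^2=\iota$, and then to $\tilde g\in\Aut(Y)$. An automorphism which acts trivially on the base of an elliptic fibration lies in $W(2)$ by \cite[Lemma 4.4]{Mar}. Hence $\tilde g$ sends $s$ to $\pm\sqrt{-1}s$ or, after rescaling, to $1/s$, and similarly for $u$. Since $\tilde g^2$ is $(s,u,-z)$ or $(-s,-u,z)$, both coordinates are of the same kind.

In the first case we may assume, replacing $u$ by $1/u$ if necessary, that $\tilde g$ fixes $su$. Then $b$ is a combination of powers of $su$ and of $(s/u)^{\pm2}$. After rescaling $s/u$, it is symmetric in $s$ and $u$. This symmetry gives an involution of $X$ exchanging $f_1$ and $f_2$, which is not admissible. Therefore $\tilde g=(1/s,1/u,\pm\sqrt{-1}z)$, and $g$ is $-1$ on $H^0(\omega_X^{\otimes2})$. Bielliptic involutions act trivially on this line, so $G$ acts on it, and faithfully.

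We have also seen that $g$ exchanges the two half-fibers of class $f_1$, for every $U$-pair that it fixes. It is thus not the square of an automorphism fixing the pair. So an element of order $4$ in $G$ fixes no hyperbolic pair, and Lemma \ref{four}(iii) applies.
\end{proof}

\begin{Proposition}\label{oddex}
The orders $1$, $2$ and $4$ occur over $k$.
\end{Proposition}
\begin{proof}
For order $1$, see \cite[Theorem B]{Mar}. The Weierstra{\ss} surface
$$J\colon\ y^2=x^3+x+t^4(x+1)$$
is smooth, and its fibers over $0$ and $\infty$ are both $y^2=x^3+x$. By Ogg--Shafarevich theory \cite[Chapter 4]{CDL}, there is a unique $J$-torsor whose local invariants are the $2$-torsion points $(0,0)$ of these two fibers and vanish elsewhere. It is an Enriques surface $X$ with irreducible fibers. The automorphism $t\mapsto\sqrt{-1}t$ of $J$ preserves the invariants, so it lifts to $X$.

Suppose that $X$ is nodal. The curve from Lemma \ref{nodal} splits in $Y$ into two disjoint sections over the $s$-line, where $s^2=t$. Their difference $P\in J(k(s))$ is a cocycle for $X$. It is anti-invariant, disjoint from the zero section, and reduces to $(0,0)$ at $s=0,\infty$. Hence $x(P)=ct$ with $c\in k$, and
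$$c+c^3t^2+t^3+ct^4=(y(P)/s)^2$$
is a square in $k[t]$. This fails for $c=0$. For $c\neq0$, the absence of a linear term would force the cubic term to vanish. So $X$ is unnodal, and $|G|=4$ by Lemma \ref{jac}.

By the previous proof, this $X$ has an equation with $b(1/s,1/u)=-b(s,u)$. Such $b$ form a vector space of dimension $6$. A general one defines an unnodal surface with $G\neq1$, and each surface arises from finitely many $b$ up to scalars. We obtain five moduli, while the surfaces with $|G|=4$ have at most two by \cite[Corollary 5.5]{Mar}.
\end{proof}

\section{Classical Enriques surfaces}\label{s3}

From now on, $\Char(k)=2$. The following holds for classical and supersingular unnodal $X$.
\begin{itemize}
\item Locally, $Y$ is given by $z^2=h$. The forms $dh/h$, respectively $dh$, glue to a global $1$-form $\eta$, and $Y$ is singular exactly over its zero scheme $Z$. The divisorial part of $Z$ consists of $(-2)$-curves \cite{ES}. So $Z$ is finite of length $c_2=12$, and $Y$ is normal.
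\item A $U$-pair presents $Y$ as a double cover $z^2+az=b$ of $\PP^1\times\PP^1$ (see \eqref{hor} and \eqref{ss}), with $a\neq0$ because the fibrations are elliptic. The singular points lie over $a=0$, and $\iota$ is $z\mapsto z+a$. Hence $W(2)$ fixes every point of $Z$, and $G$ acts on the set $Z$.
\item The span of the Chern classes in $H^1(\Omega^1_X)$, modulo the radical of the cup product, is $V\otimes k$. So the eigenvalues of an automorphism on $V\otimes k$ occur in $H^1(\Omega_X^1)$, which we control by the exact sequence
\begin{equation}\label{koszul}
0\to\OO_X\xrightarrow{\ \eta\ }\Omega^1_X\xrightarrow{\wedge\eta}I_Z\otimes\omega_X\to0 .
\end{equation}
\item By \cite{EHS} and \cite[Section 1]{Mat}, $Y$ has at least five singularities of type $A_1$ if $X$ is classical. If $Z$ is a single point, then the singularity of $Y$ is either a rational double point $D_{12}$ or $z^2=x^3+y^7$.
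\end{itemize}

\begin{Theorem}\label{classical}
If $X$ is classical, then $G=1$.
\end{Theorem}
\begin{proof}
We exclude the primes in turn.

\smallskip\noindent\textbf{Claim 1:} There is no element of order $3$, $5$ or $7$.

A lift of odd order acts on a model \eqref{hor} by $(\zeta s,\zeta'u,\zeta''z+\phi)$, with $\phi\in\langle s^{\pm1},u^{\pm1}\rangle$. No corner occurs in $\phi^2$ or $a\phi$, so the four corners have the same eigenvalue. Thus $\zeta^4=\zeta'^4=1$, and the lift is trivial.

\smallskip\noindent\textbf{Claim 2:} There is no element of order $17$ or $31$.

A lift $g$ preserves $\eta$ and fixes each point of $Z$. Under an $A_1$-point, $Z$ is reduced and the derivative of $\eta$ is a non-degenerate invariant bilinear form on the tangent space, so $g$ has determinant $1$ there. Since $H^1(\OO_X)=H^1(\omega_X)=0$, \eqref{koszul} shows that $H^1(\Omega^1_X)$ is a subquotient of $H^0(\omega_X|_Z)$. So at most $12-5=7$ eigenvalues of $g$ on $V\otimes k$ differ from $1$. But an element of order $17$ or $31$ in $\Or(V)$ has $8$ or $10$ such eigenvalues.

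\smallskip\noindent\textbf{Claim 3:} An involution $g\in G$ has no fixed point on $Z$.

Take a lift with $g^2=\iota$. In \eqref{hor} it fixes or inverts each of $s,u$, after rescaling, and sends $z$ to $z+\phi$ with $\phi\in\langle s^{\pm1},u^{\pm1}\rangle$. We have
$$a=\phi+g^*\phi,\qquad b+g^*b=\phi\cdot g^*\phi,$$
and $b+g^*b$ has no constant term. If only one coordinate, say $u$, is inverted, then $a=\lambda(u+u^{-1})$ and the constant term of $\phi\cdot g^*\phi$ is $\lambda^2\neq0$. So both are inverted. Shifting $z$, we may assume $\phi=\lambda s+\mu u$, and the constant term gives $\lambda=\mu\neq0$. Then $b+\lambda^2s/u$ is $g$-invariant, so its differential vanishes at $(1,1)$. At this point, the only fixed point in $\PP^1\times\PP^1$, we find $a=da=0$ and $db\ne0$. Hence $Y$ is smooth over it.

\smallskip\noindent\textbf{Claim 4:} An involution $g\in G$ has a fixed point on $Z$.

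Take a lift fixing some $0\neq f\in S(g)$. By Proposition \ref{inv}, $g_J$ is an involution other than $-1$, so it acts non-trivially on the base. It preserves the pair of double fibers, so we may assume that it acts by $t\mapsto1/t$, with $\eta=dt/t$. Suppose that the fiber of $J$ over the fixed point $t=1$ is smooth. One of the involutions $\pm g_J$ acts trivially on it. Descending along this involution gives an elliptic curve over $k(t+t^{-1})$, which has good reduction at the branch point by the N\'eron--Ogg--Shafarevich criterion. Its minimal discriminant then has degree $6$, whereas this degree must be divisible by $12$. So the fiber of $X$ over $t=1$ is singular. Its unique singular point is a zero of $\eta$ fixed by $g$.

\smallskip
By Claims 3 and 4, there is no involution either.
\end{proof}

\section{Supersingular Enriques surfaces}\label{s4}

Let $X$ be supersingular, so that $\omega_X\cong\OO_X$, and fix $0\ne\xi\in H^1(\OO_X)$. Then $Y$ has local equations $z_i^2=h_i$, where $z_i-z_j$ is a cocycle for $\xi$. We have $\eta=dh_i$, and $X$ is the quotient of $Y$ by the nowhere vanishing vector field $D=\partial/\partial z_i$.

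\subsection{Equations}
We need a precise form of the double plane model of \cite[Chapter 3]{CDL}.

\begin{Lemma}\label{normal}
A $U$-pair presents $Y$ as a double cover $z^2+az=b$ of $\PP^1\times\PP^1$ with coordinates $s,u$, such that $Ds=Du=1$, $Dz=s^2u^2$, and
\begin{equation}\label{ss}
\begin{aligned}
a&=n+mv+\alpha s^2+lu^2,\\
b&=s^2u^2(ns+msu+\alpha s^2u+lsu^2)+b_0(s^2,u^2)+v(p_3u^2+p_1).
\end{aligned}
\end{equation}
Here $t=s^2$, $v=s+u$, $p_i=p_{i1}t+p_{i0}$, and $b_0$ has bidegree at most $(2,2)$. The coordinates $s,u$ are unique up to translation.
\end{Lemma}
\begin{proof}
Let $F_1,F_2$ be the half-fibers. The sheaf $\OO_{F_1}(F_1)$ is trivial, and $H^0(\OO_{F_1}(F_1))\to H^1(\OO_X)$ is bijective. So $\xi$ is represented by the polar parts $1/\sigma_i$ for suitable local equations $\sigma_i$ of $F_1$, and the $z_i+1/\sigma_i$ glue to a morphism $s\colon Y\to\PP^1$. It has polar divisor $\pi^*F_1$ and satisfies $Ds=1$, which determines it up to a constant. Define $u$ likewise. Then $(s,u)$ is finite and flat of degree $2$. As $\omega_Y$ is trivial, $a$ and $b$ have bidegrees $(2,2)$ and $(4,4)$.

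Since $D^2=0$, $Dz$ is a polynomial of bidegree $(2,2)$ killed by $D$. On such polynomials, $D$ has image $\langle1,v,s^2,u^2\rangle$, and its kernel is spanned by the image and $s^2u^2$. Because $D$ does not vanish over $(\infty,\infty)$, we can arrange $Dz=s^2u^2$. Applying $D$ to the equation gives $Da=0$ and $Db=as^2u^2$. As $Db$ has no term $s^4u^4$, the solutions are \eqref{ss}.
\end{proof}

The surface $X\setminus(F_1\cup F_2)$ is a hypersurface in the $D$-invariant coordinates $t$, $v$ and $w=z+s^3u^2$. Conversely, \eqref{ss} always defines a double cover $Y$ on which $D$ has no zeros. If $Y$ is normal and $X=Y/D$ is smooth, then $K_X\equiv0$ and $\chi(\OO_X)=1$, so $X$ is a supersingular Enriques surface with canonical cover $Y$.

Let $p=F_1\cap F_2$ and $z'=z/s^2u^2$. Then $x=1/(s+z')$ and $y=1/(u+z')$ are local coordinates at $p$, and $1/x$ and $1/y$ are the polar parts representing $\xi$. So the Serre pairing of a $2$-form $\Omega$ with $\xi\cup\xi$ is the residue of $\Omega/xy$ at $p$. In particular $\xi\cup\xi\neq0$.

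\begin{Definition}
Let $\Omega$ be the $2$-form dual to $\xi\cup\xi$, and let $\partial$ be the vector field on $X$ with $\partial\lrcorner\,\Omega=\eta$. Define the $\FF_2$-linear map $\psi\colon V\to k$ by
$$\partial\lrcorner\, c_1(\mathcal L)=\psi(\mathcal L)\,\xi\in H^1(\OO_X),$$
and put $K=\ker\psi$ and $\Lambda=\psi(V)$. Define $\chi\colon\Aut(X)\to k^\times$ by $g^*\xi=\chi(g)\xi$.
\end{Definition}

Since $W(2)$ is generated by involutions, $\chi$ is a character of $G$. We write $G_0$ for its kernel. Replacing $\xi$ by $\zeta\xi$ multiplies $\eta,\Omega,\partial,\psi$ by $\zeta^2,\zeta^{-2},\zeta^4,\zeta^3$, and $s,u,w$ by $\zeta,\zeta,\zeta^5$. Automorphisms thus act on $\eta,\Omega,\partial,\psi$ by the corresponding powers of $\chi$.

\begin{Lemma}\label{psi}
The form $dt\wedge dv/a$ is a nonzero multiple of $\Omega$, and equals $\Omega$ if $(\alpha,l)\neq(0,0)$. Moreover, $\psi(f_1)=\alpha$ and $\psi(f_2)=l$.
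\end{Lemma}
\begin{proof}
The form generates $\omega_X$ outside $F_1\cup F_2$, hence everywhere. Write it as $j\,dx\wedge dy$ near $p$. By \eqref{ss}, the linear part of $h=z'^2$ is $lx+\alpha y$. From $dt=dh$ and $v=1/x+1/y$ we get
$$j\,ax^2y^2=h_xx^2+h_yy^2 .$$
Both $ax^2y^2$ and the right side equal $lx^2+\alpha y^2$ modulo $\mathfrak m_p^3$. So $j(p)=1$ if $(\alpha,l)\ne(0,0)$, and the residue of $j\,dx\wedge dy/xy$ is $1$.

The class $\partial\lrcorner\,c_1(F_1)$ comes from the section $\partial(x)/x$ of $\OO_{F_1}(F_1)$, and $\xi$ comes from $1/x$. Hence $\psi(f_1)=\partial(x)(p)=h_y(p)=\alpha$, all terms being zero if $\alpha=l=0$. The same applies to $f_2$.
\end{proof}

Thus $\partial$ is a constant multiple of $a\,\partial/\partial v$, so $\partial^2=m'\partial$ with $m'\in k^\times m$. The condition $m=0$ therefore depends only on $X$, and $\chi=1$ if $m\neq0$. In local coordinates with $\eta=dh$ and $\Omega=j\,dx\wedge dy$, we have $\partial=j^{-1}(h_y\partial_x+h_x\partial_y)$. Squaring gives
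\begin{equation}\label{hess}
h_{xy}\equiv m'j \pmod{I_Z},\qquad I_Z=(h_x,h_y).
\end{equation}
In particular, $Z$ consists of $12$ reduced points if $m\ne0$.

\begin{Definition}
We say that $X$ satisfies $(\ast)$ if $m=0$, the scheme $Z$ has a single point, and $K$ contains a nonzero singular vector.
\end{Definition}

\begin{Lemma}\label{single}
Let $m=\alpha=0$. Then $Z$ has a single point if and only if $l\ne0$ and, once $u$ is translated so that $n=0$, the polynomials $p_1\neq0$ and $p_3$ are constant.
\end{Lemma}
\begin{proof}
The singular points of $Y$ over $s=\infty$ are the zeros of the coefficient $lu^4+(n+p_{31})u^2+p_{11}$ of $s^3$ in $b$, read as a binary quartic. If $l=0$, then $(\infty,\infty)$ is one of them, and the roots of $p_3$ give singular points over $u=\infty$. As $n=a\neq0$, one of $n+p_{31}$ and $p_{31}$ is nonzero, so there is a second point. If $l\ne0$ and $n=0$, the remaining singular points are given by $u=p_1=0$, and the claim follows.
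\end{proof}

\subsection{Restrictions on extra automorphisms}

\begin{Proposition}\label{ssinv}
If $m\neq0$, then the involutions of $G$ act freely on $Z$, and $G$ has no element of order $4$. If $m=0$ and $g\in G$ is an involution, then $X$ satisfies $(\ast)$ and $K$ contains a Lagrangian.
\end{Proposition}
\begin{proof}
Lift an involution to $g$ with $g^2=\iota$. As $\chi(g)=1$, it acts by $(s+c,u+c',z+\phi)$, where $\phi$ has bidegree $(2,2)$ and
$$D\phi=c^2u^2+c'^2s^2+c^2c'^2,\qquad b+g^*b=\phi^2+a\phi,\qquad a=\phi+g^*\phi .$$
The coefficient of $s^4u^4$ in the second equation shows that $\phi$ has no term $s^2u^2$. So $\phi\equiv c^2su^2+c'^2s^2u+c^2c'^2s$ modulo $\langle 1,v,s^2,u^2\rangle$, and the third equation gives
$$m=c^2c'^2,\qquad \alpha=c'^3,\qquad l=c^3,\qquad (c,c')\neq(0,0).$$

Let $m\ne0$. The only fixed point in $\PP^1\times\PP^1$ is $(\infty,\infty)$, and $Y$ is smooth over it because $l\neq0$. An element of order $4$ has a lift $g'$ fixing some $f$, since $527$ is odd. It acts on the base by a translation, so $g'^2$ acts trivially there. The generic fiber is ordinary, as $a$ has two distinct roots in $u\in\PP^1$. So $g_J'^2=\pm1$, contrary to Lemma \ref{jac}.

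Let $m=0$, say $c'=0$. Then $\alpha=0\neq l$, and we may assume $n=0$. At $u=0$, the second equation reads $p_{11}(cs^2+c^2s)+\text{const}=\phi(s,0)^2$. So $p_{11}=0$ and $\phi(s,0)$ is constant, which forces $\phi$ to be even in $u$. Then $\partial b/\partial u=p_3u^2+p_1$ is $g$-invariant, so $p_3$ is constant. Also $p_1\neq0$, because $Y$ is normal. By Lemma \ref{single}, $X$ satisfies $(\ast)$. Finally, $K$ contains $S(g)$ and $f_1$, and $f_1\notin S(g)$ because $f_1.f_2=1$.
\end{proof}

\begin{Lemma}\label{weights}
Let $m=0$, and let $g\in\Aut(X)$ fix a point of $Z$, with eigenvalues $\lambda,\mu$ on the cotangent space. Then $Z$ has length $4\nu$ at this point, for some $\nu\le3$. Up to exchanging $\lambda$ and $\mu$, one of the following holds for $\chi=\chi(g)$:
\begin{enumerate}[(a)]
\item $\chi^2=\lambda^3$, $\mu=\lambda^{-4}$ and $\lambda^{8\nu+7}=1$;
\item $\lambda=\chi^4$, $\mu=\chi^{-6}$, $\chi^{6\nu-1}=1$, and $x^2y$ occurs in $h$ in eigencoordinates $x,y$.
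\end{enumerate}
\end{Lemma}
\begin{proof}
By \eqref{hess}, $I_Z$ is stable under all derivations, so it is the Frobenius pullback of an ideal $I$. This ideal has two generators and colength $\nu\leq3$, so $I\not\subseteq\mathfrak m^2$. Work modulo a high power of $\mathfrak m$ and replace $g$ by its semisimple part. We can choose eigencoordinates with $x\in I$, and then $I_Z=(x^2,y^{2\nu})$. Thus
$$\eta=(A_1x^2+A_2y^{2\nu})\,dx+(B_1x^2+B_2y^{2\nu})\,dy,$$
where $A_1B_2$ or $A_2B_1$ is a unit. Accordingly, $\lambda^3=\mu^{2\nu+1}=\chi^2$ or $\lambda^2\mu=\lambda\mu^{2\nu}=\chi^2$. The action on $\Omega$ gives $\lambda\mu=\chi^{-2}$, and (a) or (b) follows.
\end{proof}

For $\nu=1,2,3$, the exponents are $15,23,31$ in (a) and $5,11,17$ in (b).

\begin{Theorem}\label{structure}
The group $G_0$ is a $2$-group. If $G\neq1$, then one of the following holds:
\begin{enumerate}[(i)]
\item $m\ne0$, and $G$ is $\ZZ/2$ or $(\ZZ/2)^2$;
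\item $G=\langle g\rangle$ has order $3$, and $\dim(g-1)V=4$;
\item $X$ satisfies $(\ast)$, $K$ contains a Lagrangian, and $[G:G_0]$ divides $31$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We first treat elements $g\in G$ of odd prime power order $N>1$.

\smallskip\noindent\textbf{Claim 1:} If $N$ is a power of $3$, $5$ or $7$, then $N=3$, $\chi(g)\neq1$ and $\dim(g-1)V=4$.

Take a lift of order $N$ fixing a $U$-pair. Its powers with $\chi=1$ act on $s,u$ by translations, so they are trivial, and $\chi=\chi(g)$ has order $N$. Choose $s,u,z$ to be eigenvectors, with eigenvalues $\chi,\chi,\chi^5$. The monomials of $a$ and $b$ then have degrees $5$ and $10$ modulo $N$. As $a\ne0$, we get $N\in\{3,5\}$. If $N=5$, then $a$ and $b(0,u)$ are constant, and the fiber $s=0$ is reducible. So $N=3$ and $a=\alpha s^2+lu^2$. The fixed points are the points over $\{0,\infty\}^2$, and there are between $4$ and $6$ of them. By the Lefschetz formula, their number is $12-3r$, where $2r=\dim(g-1)V$. Hence $r=2$.

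\smallskip\noindent\textbf{Claim 2:} If $N\in\{17,31\}$, then $m=0$, $Z$ has a single point, and $\chi(g)\ne1$.

A lift fixes each point of $Z$. By \eqref{koszul}, its eigenvalues on $V\otimes k$ are products of a power of $\chi$ and an eigenvalue on $H^0(\OO_Z)$. If $m\neq0$, they all equal $1$. So $m=0$, and the claim follows from Lemma \ref{weights}.

\smallskip\noindent\textbf{Claim 3:} $N\neq17$.

Otherwise we are in case (b) with $\lambda\ne\mu$. The cubic part of $h$ is then a nonzero multiple of $x^2y$, not a cube. So $Y$ has one singularity, of type $D_{12}$, and its minimal resolution $\tilde Y$ is a K3 surface. The plane $V^g$ is anisotropic, since the stabilizer of a nonzero singular vector has order prime to $17$. Its nonzero vectors thus lift to roots $r_1$, $r_2$ and $r_3=r_1+r_2$. As $\chi(g)^3\ne1$, we have $\psi(r_i)=0$.

If $\psi(\mathcal L)=0$, then $\partial$ lifts to a differential operator $\nabla$ on $\mathcal L$. Its square is a constant, so after adding a constant to $\nabla$ we have $\nabla^2=0$. Then $\nabla$ kills a nonzero rational section. A curve $C$ of odd multiplicity in the divisor of this section is tangent to $\partial$. So $h|_C$ is a square, and $\pi^*C$ is twice a Weil divisor. Thus $\pi^*\mathcal L$ is divisible by $2$ in the class group of $Y$.

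We obtain classes $\frac12\pi^*r_i+\delta_i\in\Pic(\tilde Y)$, with $\delta_i\in D_{12}^\vee$ and $\delta_3=\delta_1+\delta_2$. Their squares $-1+\delta_i^2$ are even, so the $\delta_i$ represent the three nonzero elements of $D_{12}^\vee/D_{12}$. One of them can therefore be chosen with $\delta_i^2=-1$. By Riemann--Roch, the corresponding class is effective up to sign. Then so is $r_i$, but $X$ is unnodal.

\smallskip
By the claims, $G_0$ is a $2$-group. If $m\ne0$, then $G=G_0$ acts freely on $12$ points, and (i) follows from Proposition \ref{ssinv}. If $m=0$ and $Z$ has several points, then $G_0=1$, so $G$ is cyclic and (ii) holds. Otherwise $[G:G_0]$ divides $31$ by Lemma \ref{weights} and Claim 3. If $G_0\neq1$, then Proposition \ref{ssinv} gives (iii). An element of order $31$ splits $V$ into two Lagrangians with no common eigenvalue. The eigenvector $\psi$ vanishes on one of them, so (iii) holds again.
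\end{proof}

\section{Surfaces satisfying $(\ast)$}\label{s5}

\begin{Proposition}\label{E}
Let $X$ satisfy $(\ast)$ and let $(f_1,f_2)$ be a $U$-pair with $f_1\in K$. For every choice of $s$, the surface has an equation
\begin{equation}\label{eqE}
w^2+lu^2w=p_4u^4+p_2u^2+\delta t+\epsilon v,\qquad p_4=t^3+\vartheta t,\quad p_2=\beta t^2+\gamma t+\theta,
\end{equation}
with $l\beta\epsilon\neq0$. Conversely, each such equation defines an unnodal surface satisfying $(\ast)$. If only $l\epsilon\neq0$ is assumed, the curve \eqref{eqE} over $k(s)$ still has no rational point.
\end{Proposition}
\begin{proof}
Start from Lemma \ref{single}, with $\epsilon=p_1$. Adding multiples of $v$, $tu^2$, $t$, $u^2$, $1$ to $w$ removes, in turn, the terms $vu^2$, $t^2u^4$, $t^2$, $u^4$, $1$ and gives \eqref{eqE}. The only singular point of $Y$ lies over $(s,u)=(\infty,0)$. There, $X$ has the coordinates $u^2$, $x=1/v$ and $y=(w+tu^2v)/v^2$, and its equation is $y^2\equiv\beta u^2$ modulo $(u^2,x)^2$. So $X$ is smooth if and only if $\beta\ne0$.

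There is no $k(s)$-point with $u=0$, as $\delta s^2+\epsilon s$ is not a square. With $x=1/u$ and $y=w/u^2+\sqrt{p_4}+\sqrt{p_2}\,x+\sqrt\delta\,sx^2$, the curve becomes
$$y^2+ly=l\sqrt{p_4}+l\sqrt{p_2}\,x+l\sqrt\delta\,sx^2+\epsilon x^3+\epsilon sx^4 .$$
If $x\in k(s)$ is regular at $s=\infty$, the right side has a pole of order $3$ there. If $x$ has a pole of order $d\ge1$, it has a pole of order $4d+1$. Poles of $y^2+ly$ have even order, so there is no point.

The fibers over $s\neq\infty$ are smooth, and the fiber over $\infty$ is a purely inseparable cover of a line. So all fibers are irreducible, and for $\beta\neq0$ Lemma \ref{nodal} shows that $X$ is unnodal.
\end{proof}

The translation $s\mapsto s+c$ replaces $\vartheta$ by $\vartheta+c^4+lc$, so $s$ can be chosen with $\vartheta=0$. To \eqref{eqE} we attach the quantities
$$\rho=l\epsilon,\quad \tau=l\beta,\quad I_1=l^2\delta+\rho\sqrt\beta,\quad I_2=\gamma^2+l^4,\quad I_3=\epsilon^2+l^2\gamma^2+l^2\beta\delta$$
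and the additive polynomial
$$L(T)=T^{16}+I_2^2T^8+I_3^2T^4+\tau^2I_1^2T^2+\tau^3\rho^2T .$$
Expanding shows that $L(l)=\rho^4$.

\begin{Proposition}\label{lambda}
We have $\dim K=5$, $\psi(f_1^\perp)=\ker L$ and $\Lambda=\ker(L^2+\rho^4L)$. Given any $5$-dimensional $\FF_2$-subspace $\Lambda\subset k$ and $0\neq l\in\Lambda$, there is an equation \eqref{eqE} with this $\Lambda$ and $l$.
\end{Proposition}
\begin{proof}
We first show that $\rho,\tau,I_1,I_2,I_3$ do not depend on $f_2$. Work over the perfect closure of $k(t)$, and put $e=\sqrt{\delta t+\epsilon s}$. In the coordinates $x=\epsilon/u+p_2+le$ and $y=\epsilon(w+e)/u^2$, the generic fiber is
$$y^2+\rho y=x^3+Ax+B,$$
with $A=p_2^2+l^2e^2$ and $B=\epsilon^2p_4$. Its differential $dx/\rho=dv/a$ does not depend on $f_2$, by Lemma \ref{psi}. The substitutions preserving this shape and the differential are $(x,y)\mapsto(x+\sigma^2,y+\sigma x+r)$. They preserve $\rho$ and give
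\begin{equation}\label{subst}
A'=A+\sigma^4+\rho\sigma,\qquad B'=B+\sigma^6+A\sigma^2+r^2+\rho r .
\end{equation}
Taking $\sigma=ls$ and $r=l^3s^3$, we arrive at
$$A=p_2^2+l^4t^2+l^2\delta t,\qquad B=\epsilon^2p_4+l^2tp_2^2+l^4\delta t^2 .$$
The pairs $(A,B)$ for two choices of $f_2$ are related by \eqref{subst}. These equations are monic and separable in $\sigma$ and $r$, so $\sigma,r\in k[t]$, of degrees at most $1$ and $3$. Write $A_i$ for the coefficient of $t^i$ in $A$, and so on. The coefficients $A_4$ and $B_6$ give $\beta'=\beta+\sigma_1^2$ and $r_3=\sigma_1^3+\beta\sigma_1$. Further,
$$A_2'=A_2,\quad B_5'=B_5,\quad A_1'=A_1+\rho\sigma_1,\quad B_3'=B_3+A_1\sigma_1^2+\rho r_3 .$$
So $I_2=A_2$, $\tau^2=B_5$, $I_1=A_1+\rho\sqrt\beta$ and $I_3=B_3+\beta A_1$ are unchanged.

Every $x\in V$ with $x.f_1=1$ equals $f_2'$ or $f_2'+f_1$ for some $U$-pair $(f_1,f_2')$. Hence $L(\psi(x))=\rho^4\neq0$. It follows that $\dim K\ge5$ and $K\subseteq f_1^\perp$. The latter holds for every singular $f_1\in K$, so these vectors form a subspace $K_0$, and $K/K_0$ is an anisotropic subspace of $K_0^\perp/K_0$. If $\dim K\geq6$, then $\dim K_0\geq4$, so $K_0^\perp/K_0$ is zero or a hyperbolic plane, a contradiction. Thus $\dim K=5$, and the formulas follow by counting.

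Given $\Lambda$ and $l$, let $\tilde L$ be the monic polynomial whose roots form a hyperplane of $\Lambda$ not containing $l$. Define $\rho$ by $\rho^4=\tilde L(l)$, read off $\tau,I_1,I_2$ from $\tilde L$, and solve for $\epsilon,\beta,\delta,\gamma$. The resulting $L$ agrees with $\tilde L$ up to a multiple of $T^4$ and has the same value at $l$. So $L=\tilde L$.
\end{proof}

Scale $\xi$ so that $\Phi(T)=\prod_{x\in\Lambda}(T+x)$ has linear coefficient $1$, and write
\begin{align*}
\Phi(T)&=T^{32}+d_4T^{16}+d_3T^8+d_2T^4+d_1T^2+T,\\
P_1(T)&=T^{32}+d_4T^8+d_1^2T^4+T,\\
P_2(T)&=d_1^2T^{16}+d_3T^8+d_2T^2+\sqrt{d_4}\,T .
\end{align*}
The group $\Gamma=\ker P_1\cap\ker P_2\subset k$ depends only on $\Lambda$.

\begin{Theorem}\label{count}
Let $X$ satisfy $(\ast)$, and let $(f_1,f_2)$ be a $U$-pair with $f_1\in K$ and $\psi(f_2)=l$. The non-trivial elements of $G_0$ fixing this pair correspond bijectively to the $c\in\Gamma$ with $c^3=l^2$.
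\end{Theorem}
\begin{proof}
The linear coefficient of $\Phi=L^2+\rho^4L$ is $(\tau\rho^2)^3$. Multiplying $\xi$ by a cube root of unity $\zeta$ preserves $\psi$ and multiplies $\tau\rho^2$ by $\zeta^{31}=\zeta$. So we may assume $\tau\rho^2=1$. Then $d_4=(I_2+\rho)^4$ and $d_1=(I_1+\tau^2)^2$.

An automorphism with $\chi=1$ which fixes the pair preserves $a=lu^2$, hence $u$. It is thus of the form $(t,v,w)\mapsto(t+c,v+\sqrt c,w+\phi)$, where $\phi\in\langle1,v,t,u^2,tu^2\rangle$ is subject only to
$$\phi^2+lu^2\phi=(ct^2+c^2t+c^3+\vartheta c)u^4+(\beta c^2+\gamma c)u^2+\delta c+\epsilon\sqrt c .$$
Setting $u=0$ shows that $\phi=(\kappa_2t+\kappa_1)u^2+\kappa_0$. There are always two solutions for $\kappa_1$, which differ by $\iota$. The other conditions are
$$\kappa_2^2=c,\qquad l\kappa_2=c^2,\qquad l\kappa_0=\beta c^2+\gamma c,\qquad \kappa_0^2=\delta c+\epsilon\sqrt c .$$
The non-trivial elements thus correspond to the solutions of
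$$c^3=l^2,\qquad \beta^2c^4+\gamma^2c^2+l^2\delta c+l^2\epsilon\sqrt c=0 .$$
Given the first equation, the four terms of the second are $\tau^2c$, $I_2c^2+c^8$, $I_1c+\rho(\tau^2c)^{1/4}$ and $\rho c^2$. So its fourth power is $P_1(c)=0$. Finally, $c^3=l^2$ implies the identity
\begin{equation}\label{ident}
\Phi(l)^2=c^{32}P_1(c)^2+c^2P_1(c)+c^8P_2(c)^2 .
\end{equation}
As $\Phi(l)=0$, every solution also satisfies $P_2(c)=0$.
\end{proof}

\begin{Corollary}\label{gamma}
Let $X$ satisfy $(\ast)$, with $G\neq1$. Then $K$ is a Lagrangian, $G_0\subseteq N_K$ and $|G_0|=|\Gamma|$. The codimension of $\bigcap_{1\neq g\in G_0}S(g)$ in $K$ is
$$r(\Gamma):=\dim_{\FF_2}\langle c^3: c\in\Gamma\rangle .$$
If $31$ divides $|G|$, then $\Phi=T^{32}+T$. Every $\Phi$ with $\Gamma\ne0$ comes from a surface with $G\neq1$.
\end{Corollary}
\begin{proof}
By Theorem \ref{structure}, whose case (ii) is excluded by Lemma \ref{weights}, the $5$-dimensional space $K$ is a Lagrangian. As $G_0$ preserves $\psi$, it lies in $N_K$. For $1\ne g\in G_0$ we have $\psi(V^g)=\{0,l(g)\}$ with $l(g)\neq0$. Each $0\neq l\in\Lambda$ is $\psi(f_2)$ for a $U$-pair with $f_1\in K$, and $l(g)=l$ if and only if $g$ fixes this pair. By \eqref{ident}, $\sqrt{c^3}\in\Lambda$ for all $c\in\Gamma$. So Theorem \ref{count} gives a bijection $g\leftrightarrow c$ between $G_0$ and $\Gamma$ with $l(g)^2=c^3$. The formula for the codimension follows from $\bigcap S(g)=(\sum V^g)^\perp$.

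If $g$ has order $31$, then $\Lambda$ is a line over $\FF_2(\chi(g)^3)=\FF_{32}$. For the last assertion, apply Proposition \ref{lambda} and Theorem \ref{count} with $l^2=c^3$ for some $0\neq c\in\Gamma$.
\end{proof}

\begin{Proposition}\label{large}
The unnodal supersingular surfaces with $|G_0|=16$ are the surfaces \eqref{e16}, and those with $|G_0|=32$ are the surfaces \eqref{e32}. In each case, the conjugacy class of $G_0$ does not depend on $\theta$ or $k$.
\end{Proposition}
\begin{proof}
These surfaces satisfy $(\ast)$ by Theorem \ref{structure}. We have $|\Gamma|=32$ if and only if $P_2=0$, that is, $\Phi=T^{32}+T$. If $|\Gamma|=16$, then $P_2$ is separable of degree $16$, and $P_1=P_2^2/d_1^4+P_2/d$ with $d=\sqrt{d_4}$. Comparing coefficients gives
$$d_3=d^3,\qquad d_2=d_1^3,\qquad d^7=d_1^6,\qquad d^3=d_1^7 .$$
So $d_1^{31}=1$. Scaling $\xi$ by a $31$st root of unity, we get $d_1=1$, and then all $d_i=1$. For these values, $\Gamma=\FF_4+\FF_8$ does have order $16$.

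In the two cases, $\Phi=\tilde L^2+\tilde L$ with
$$\tilde L=T^{16}+T^8+T^4+T^2+T,\qquad\text{respectively}\qquad \tilde L=T^{16}+T^4+T.$$
As $K$ is a Lagrangian and $\tilde L(1)=1$, we can choose the $U$-pair with $\psi(f_1^\perp)=\ker\tilde L$ and $l=1$. Then $L=\tilde L$ and $\rho=1$, and we normalize $\tau=1$ and $\vartheta=0$. Solving for the coefficients yields \eqref{e32}, respectively \eqref{e16}. Conversely, these equations have the stated $\Phi$, and $G\neq1$ because $1\in\Gamma$. The last assertion follows from Lemma \ref{family}, since $|G_0|$ is constant in each family and both families are defined over $\FF_2$.
\end{proof}

\section{Examples and proof of the main theorems}\label{s6}

\begin{Proposition}\label{small}
Among the surfaces satisfying $(\ast)$, there are some with $|G|=1$ and with $|G|=2$. Two non-conjugate subgroups of $N_K$ of order $4$ and three of order $8$ also occur as $G$.
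\end{Proposition}
\begin{proof}
Consider $\mathbb A^4$ with coordinates $d_1,d_2,d_3,\sqrt{d_4}$. Pass to a finite \'etale cover on which the roots of $\Phi$ and $P_1$ are regular functions, and let $o$ be a point over $(1,1,1,1)$. Near $o$, the group $\Gamma$ is a subgroup of $\Gamma_o=\FF_4+\FF_8$, with equality only at $o$ by the previous proof. So the values of $P_2$ on any basis of $\Gamma_o$ form a system of parameters at $o$. For a subgroup $\Gamma'\subset\Gamma_o$, the locus $\Gamma\supseteq\Gamma'$ therefore has codimension $\dim\Gamma'$, and $\Gamma=\Gamma'$ at a general point of a component through $o$. Along this component, each $\sqrt{c^3}$ with $c\in\Gamma'$ is a fixed root of $\Phi$. So $r(\Gamma')$ can be computed at $o$.

Let $\zeta^2=\zeta+1$ and $x^3=x+1$. For $y\in\FF_8$ we have $(\zeta+y)^3\equiv\zeta(y^2+y)$ modulo $\FF_8$, which gives
$$
\begin{array}{|c||c|c|c|c|c|}\hline
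\Gamma'&\FF_4&\langle x,x^2\rangle&\FF_8&\langle1,\zeta,x\rangle&\langle\zeta,x,x^2\rangle\\ \hline
r(\Gamma')&1&3&3&4&5\\ \hline
\end{array}
$$
Now apply Proposition \ref{lambda} and Corollary \ref{gamma} to these groups, to $\FF_2$ and to $0$.
\end{proof}

\begin{Proposition}\label{lehmer}
The surface $X_\theta$ given by \eqref{e32} has $G\cong\FF_{32}\rtimes\FF_{32}^\times$ for some $\theta$, and $G\cong(\ZZ/2)^5$ for general $\theta$.
\end{Proposition}
\begin{proof}
An element of order $31$ permutes the $31$ values $l(g)$ transitively. So $G$ is one of these two groups.

Let $\mathcal M$ be the set of isomorphism classes of pairs $(X,\psi)$ with $|G_0|=32$ and $\Lambda=\FF_{32}$. In the proof of Proposition \ref{large}, the pair determines $f_1\in V$. There are $16$ choices for $f_2$, and $G_0$ permutes them transitively, because the stabilizer has order $2$ by Theorem \ref{count}. The condition $\tau=1$ determines $\xi$. The remaining freedom is $s\mapsto s+c$ with $c\in\FF_4$, which changes $\theta$ by $c+c^2$. Hence $\theta^2+\theta$ identifies $\mathcal M$ with $k$.

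Multiplying $\psi$ by a primitive $31$st root of unity defines a permutation $\sigma$ of $\mathcal M$ with $\sigma^{31}=1$. Its fixed points are the pairs with $31\mid|G|$. Its graph is constructible, since isomorphisms can be composed with elements of $W(2)$ to have bounded degree. Outside a finite set, $\sigma$ is therefore a M\"obius transformation $M$ composed with an integral power of Frobenius. As $\sigma^{31}=1$, this power is trivial and $M^{31}=1$. If $M=1$, then $\sigma$ has a fixed point. Otherwise, choose a finite $M$-stable set $E\subset\PP^1$ containing $\infty$, the two fixed points of $M$, and the points where $\sigma\neq M$. Then $\sigma$ permutes $E\setminus\{\infty\}$, whose cardinality is $1$ modulo $31$. Again there is a fixed point.

Next, let $g\in\Aut(X_\theta)$ have order $31$ in $G$. In Lemma \ref{weights} we have $\nu=3$, $\lambda=\chi^{11}$ and $\mu=\chi^{18}$. Consider the exact sequence
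$$0\to\OO_X\xrightarrow{\ \partial\ }T_X\xrightarrow{\ \eta\ }I_Z\to0 .$$
It shows that the eigenvalues of $g$ on $H^0(T_X)$ and $H^1(T_X)$ are among $\chi^4$, $\chi^5$, $\chi^{-1}$ and $\chi^{11i+18j-2}$ with $0\le i\le1$, $0\le j\le5$. None of these is $1$. Order by order, every formal deformation of the pair $(X_\theta,g)$ is thus trivial. Each surface occurs for only finitely many $\theta$, so the geometric generic fiber of our family has no such $g$. Lemma \ref{family} concludes the proof.
\end{proof}

In the last two examples we use the following observation. If the geometric generic member of a family of double covers of $\PP^1\times\PP^1$ has a section over the $s$-line, then by properness every member has one.

\begin{Example}[$G=\ZZ/3$]\label{three}
Fix $\gamma\notin\FF_2$, and consider \eqref{ss} with
$$a=\alpha s^2+u^2,\qquad b=s^3u^3(\alpha s+u)+\gamma s^2u^2+v .$$
For a primitive cube root of unity $\zeta$, the automorphism $(\zeta s,\zeta u,\zeta^2z)$ descends to $X$ and has $\chi\neq1$.

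Let $\alpha=1$. Then $Y$ is smooth over $s=\infty$ and $u=\infty$, and the rest of $X$ is
$$w^2+v^2w=t^3u^4+t^2u^2v+\gamma tu^2+v .$$
Along $v=0$, the partial derivatives in $t$ and $v$ are $t^4$ and $t^3+1$. So $X$ is smooth, and the singular fibers of $Y$ form one orbit, over $t^3=1$. The fiber $w^2+v^2w=v^4+v^3+\gamma v^2+\gamma+1$ over $t=1$ splits only if $\gamma^2=\gamma$. Hence, for $\alpha=1$ and so for general $\alpha$, $X$ is an Enriques surface with irreducible fibers. For $\alpha=0$ there is no section, by the last part of Proposition \ref{E}. By Lemmas \ref{nodal} and \ref{family}, $X$ is unnodal for general $\alpha$, and $G=\ZZ/3$ by Theorem \ref{structure}.
\end{Example}

\begin{Example}[The third class of $(\ZZ/2)^2$]\label{klein}
Put $P=s+u^2$ and $Q=u+s^2$. For general $\mu$ and $\gamma$, let $Y$ be $z^2+az=b$, with $a=P+\mu Q$ and
\begin{align*}
b={}&s^3u^4+s^4u^2+su^2+u^4+\mu(s^4u^4+s^3u^3+s^3+u^3)\\
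&+\mu^2(s^4u^3+s^2u^4+s^2u+s^4)+\gamma^2 .
\end{align*}
Let $Ds=\mu$, $Du=1$ and $Dz=\mu s^2u^2$. Then $Da=0$ and $Db=a\,Dz$, so this is \eqref{ss} up to scaling. With $z'=z+\mu Qsu$ and $N=Q^2+\mu P^2+\mu PQ^2$, we have
$$z'^2+az'=a^2s^3+aN+\gamma^2,\qquad Dz'=\mu s^2a+\mu^2Q^2 .$$
The substitutions $(s+c,\,u+c^2,\,z'+a(c^2s+c_0))$ with $c\in\FF_4$ and $c_0^2+c_0=c^3$ fix $P$ and $Q$. So they form a group of order $8$ which acts on $Y$ and commutes with $D$.

\emph{The surface $X=Y/D$ is smooth with irreducible fibers.} The singular points of $Y$ are affine and given by $a=0$ and $z'=N=\gamma$. On $a=0$, we have $N=\mu^2Q^3+(1+\mu^3)Q^2$. For general $\gamma$, the equation $N=\gamma$ has three simple roots $Q$, no two of which differ by $\mu$. This gives $12$ points of type $A_1$, which lie in distinct fibers because $s^4+s=Q^2+\mu Q$ on $a=0$. They are nodes of these fibers, as $\partial a/\partial u\ne0$, and the fibers have no other singularities. So the fibers are irreducible. If $X$ is locally $xy=t^i$ at a node, then $Y$ is $xy=s^{2i}$, so $i=1$.

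\emph{The surface $X$ is unnodal.} It suffices to show that for $\mu=0$ and $\gamma\ne0$ there is no $k(s)$-point. With $y=z/P$, the curve is
$$y^2+y=s^3+Q^2/P+\gamma^2/P^2 .$$
If $u(\infty)=\infty$, the right side has a pole of order $3$ at $s=\infty$, which is impossible. So let $e=u(\infty)^2\in k$. The polar part of the right side at $\infty$ is $es^2+e^2s$, which forces $e^4=e$. Write $u=u_1/u_2$ in lowest terms. The zeros $s_i$ of $P$ are the roots of $su_2^2+u_1^2$. They are simple, their number is odd, and their sum is $e$. At each $s_i$, the equation $z^2+Pz=P^2s^3+PQ^2+\gamma^2$ and its derivative give $\gamma=z=Q^2=s_i+s_i^4$. Summing over $i$ yields $\gamma=e+e^4=0$, a contradiction.

\emph{The conjugacy class.} Our substitutions induce a subgroup $\langle g,h\rangle\cong(\ZZ/2)^2$ of $G$ which acts freely on $Z$. It is all of $G$ by Theorem \ref{structure}. The operator $\Sigma=(g-1)(h-1)$ has rank $3$ on $H^0(\OO_Z)$. By \eqref{koszul}, a subspace of codimension at most $1$ of $H^0(\OO_Z)/k$ is a subquotient of $H^1(\Omega^1_X)$. Hence $\Sigma\neq0$ on $H^1(\Omega^1_X)$. This $12$-dimensional space is the orthogonal sum of $V\otimes k$ and a plane, and $\Sigma$ vanishes on the plane because a $2$-group acts unipotently. So $\Sigma\ne0$ on $V$, and $G$ lies in no $N_K$.
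\end{Example}

\begin{proof}[Proof of Theorems A and B]
Two groups $\Aut(X)$ are conjugate in $W$ if and only if the groups $G$ are conjugate in $\Or(V)$. Propositions \ref{odd} and \ref{oddex} give Theorem A(i) and its three classes. Part (ii) is Theorem \ref{classical} together with \cite[Theorem A]{Mar}. The list in (iii) follows from Theorem \ref{structure}, Corollary \ref{gamma} and Proposition \ref{lehmer}.

It remains to count the classes in (iii).
\begin{itemize}
\item Orders $1$ and $2$ occur by Proposition \ref{small}. There is one class of order $2$, the same in all characteristics, by Proposition \ref{inv}.
\item Order $3$ occurs by Example \ref{three}. The space $(g-1)V$ is a hermitian plane over $\FF_4$, so there is one class by Witt's theorem.
\item There are at most three classes of $(\ZZ/2)^2$ and three of $(\ZZ/2)^3$, by Lemma \ref{four}, Corollary \ref{gamma} and \cite{SMG}. All six occur by Proposition \ref{small} and Example \ref{klein}.
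\item Orders $16$ and $32$ give one class each, by Propositions \ref{large} and \ref{lehmer}.
\item The group $\FF_{32}\rtimes\FF_{32}^\times$ occurs by Proposition \ref{lehmer}. It gives one class, by Sylow's theorem in the normalizer of $G_0$.
\end{itemize}
This proves Theorem A. By Lemma \ref{normal}, the unnodal supersingular surfaces are parametrized by an open subset of the affine space of equations \eqref{ss}. One of them has $G=1$, hence so does the general one by Lemma \ref{family}. The rest of Theorem B is Proposition \ref{large}.
\end{proof}

\end{document}
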